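\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb R}
\def\I{\mathbb I}
\def\Z{\mathbb Z}
\def\arr{\overleftarrow}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Homoclinic points of a source and\\ infinitely many sinks at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger proved that if a parablender covers a source and is suitably linked to an area contracting saddle, then a generic nearby $C^d$-family of $C^r$-maps has infinitely many sinks at every parameter. We give a simpler proof, valid for all $1\le d\le r\le\infty$ with $d<\infty$ and for both topologies on families. The original argument builds many new periodic sources, each with its own strong unstable foliation. We replace them by points which fall on the given source at one and the same time. Two explicit perturbations then suffice.
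\end{abstract}

\section{Introduction}

\subsection{Infinitely many sinks along a family}

A diffeomorphism satisfying Axiom A has finitely many attractors. Newhouse \cite{Ne74} found open sets of diffeomorphisms in which a Baire generic map has infinitely many sinks. A generic set can be negligible from the probabilistic viewpoint, and Pugh and Shub \cite{PS96} conjectured that finiteness holds at almost every parameter of a generic family.

Berger \cite{Be16} disproved this for finitely differentiable families. His tool was the \emph{parablender}, a version for families of the blender of Bonatti and D\'\i az \cite{BD96}. In \cite{Be17} he gave general conditions under which a generic family has infinitely many sinks at \emph{every} parameter, including the case of $C^1$-families of $C^1$-maps. That result is Theorem \ref{main} below, and our purpose is to prove it more simply.

Parablenders were further studied in \cite{BCP17,BCP21}. Barrientos and Raibekas \cite{BR21} adapted Berger's scheme to attracting circles. They work with $d<r-1$, with a blender which controls tangent directions as well as points, and they replicate a saddle $3^k$ times, where $k$ is the number of parameters. Mints and Turaev \cite{MT26} treat all families meeting a sectionally dissipative Newhouse domain, and obtain infinitely many sinks for a dense set of families and some open set of parameters. These results do not contain Theorem \ref{main}, and the only proof of it known to us is the original one.

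\subsection{Homoclinic points instead of new sources}

A parablender allows one to create a sink over a parameter cube of side $\eta$ by a perturbation of $C^d$-size $O(\eta)$. The difficulty is that neighboring cubes overlap. They need separate places in the phase space where the map can be modified, and these places must be fixed before $\eta$.

In \cite{Be17} they are provided by $(k+1)3^k$ new periodic sources near each parameter. These are shown to be projectively hyperbolic, their jets and their strong unstable foliations are compared with those of the initial source $S$, and a subfamily with separated orbits is selected along a lattice. Then come five rounds of perturbations. They move the sources onto unstable manifolds of the blender, put the foliations in general position, connect the sources to the saddle, create persistent homoclinic tangencies, and unfold these into sinks.

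Our proof rests on two observations.
\begin{itemize}
\item The source $S$ has preimages arbitrarily close to itself; it is a snap-back repeller in the sense of Marotto \cite{Ma78}. \emph{Distinct points which reach $S$ at exactly the same time are never iterates of one another.} So such points are separate places for free, and only one source and one foliation are ever considered.
\item No intermediate connection has to be created. Near each of these points, an orbit of the \emph{unperturbed} family almost closes up, and one affine correction turns it into a sink.
\end{itemize}
Apart from this correction, we only use a preliminary shear, given by Sard's theorem, to make a tangency quadratic.

Several ideas come from earlier work. The cut-off of a flat function along $2^k$ sublattices is from \cite{Be16}, as is the device of adding a heteroclinic orbit to a hyperbolic set. From \cite{Be17} we take the inverse branches through the blender, the use of more than $k$ tangencies to find a quadratic one, and the mechanisms of Propositions \ref{tangent} and \ref{closing}, which are perturbation-free forms of its Sections 4 and 5. The passage near the saddle is handled by Shilnikov's boundary value problem \cite{Sh67}. All these steps are proved here. We quote only Sard's theorem and the classical theory of hyperbolic sets, in particular Theorem \ref{Wu}.

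\section{Statement of the main Theorem}

\subsection{Spaces of families}

Let $M$ be a surface, let $\I=[-1,1]$, and fix $1\le k<\infty$ and $1\le d\le r\le\infty$ with $d<\infty$. We consider families $(f_a)_{a\in\I^k}$ of self-maps of $M$. Such a family belongs to $C^{d,r}_A$ if the derivatives $\partial_a^\alpha\partial_z^\beta f_a(z)$ exist and are continuous for $|\alpha|\le d$ and $|\alpha|+|\beta|\le r$. It belongs to $C^{d,r}_{PS}$ if this holds for $|\alpha|\le d$ and $|\beta|\le r$. Each space has the topology of uniform convergence of these derivatives on compact sets. For $r=\infty$ the two spaces agree, and we write $C^{d,\infty}$.

A family is \emph{smooth} if it extends to a $C^\infty$ function of $(a,z)$ for $a$ near $\I^k$. By convolution, smooth families are dense in all these spaces. We write $J^d_b\gamma$ for the $d$-jet at $a=b$ of a map $a\mapsto\gamma_a$. In a chart, $|J^d_b\gamma|$ is the largest norm of its partial derivatives of order $\le d$ at $b$.

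\subsection{The hyperbolic objects}

Let $f$ be a local diffeomorphism of $M$. A compact set $K=f(K)$ is \emph{hyperbolic} (of saddle type) if it carries a continuous invariant line field $E^s$ which is uniformly contracted, while $TM/E^s$ is uniformly expanded. Each $z\in K$ has a stable manifold $W^s(z)$, and $W^s(K)$ is their union. Unstable manifolds are indexed by the compact space $\arr K$ of preorbits $\arr z=(z_j)_{j\le0}$ in $K$. Local invariant manifolds are compact arcs. We use the unstable manifold theorem in the following form.

\begin{thm}[see \cite{HPS77} and {\cite[Prop.~1.6]{Be16}}]\label{Wu}
Let $(f_a)_a$ be a smooth family of local diffeomorphisms and let $\Lambda$ be a hyperbolic set of $f_b$. For $a$ near $b$, the set $\Lambda$ has a continuation $\Lambda_a$, and every $\arr z\in\arr\Lambda$ has a local unstable manifold $W^u_{loc}(\arr z;f_a)$. It is parametrized by a smooth function of $(a,t)$, which depends continuously on $\arr z$ in the $C^\infty$-topology. Its $j$-th preimage along $\arr z$ meets $\Lambda_a$, and the length of this preimage tends to $0$ as $j\to\infty$, uniformly in $a$ and $\arr z$.
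\end{thm}

By iteration, the same holds for longer, possibly immersed, arcs of unstable manifolds. The local stable manifold of a saddle also depends smoothly on $a$.

\paragraph{Saddle and source.}
A saddle fixed point $P$ is \emph{area contracting} if $|\det D_Pf|<1$. A fixed point $S$ is a \emph{projectively hyperbolic source} if its eigenvalues satisfy $1<|\sigma_u|<|\sigma_{uu}|$. Their eigenlines are the \emph{weak} and the \emph{strong} direction. A \emph{basin} of $S$ is an open set $B\ni S$ with an inverse branch $g\colon B\to B$ of $f$ whose orbits all converge to $S$. The strong direction extends uniquely to a continuous $g$-invariant line field $E^{uu}$ on $B$, tangent to the \emph{strong unstable foliation} $\mathcal F^{uu}$. An arc in $B$ has a \emph{robust tangency} with $\mathcal F^{uu}$ if every $C^1$-close arc is tangent to $E^{uu}$ somewhere.

\paragraph{Blender and parablender.}
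A \emph{blender} is a transitive hyperbolic set $K$, with a continuous family of embedded local unstable manifolds whose union $C^1$-robustly contains a nonempty open set. Let $(K_a)_a$ be the continuation of a blender along $(f_a)_a$.

We say that $\arr z\in\arr K$ \emph{covers} a $C^d$-family of points $(\gamma_a)_a$ \emph{at $b$} if $\gamma_b\in W^u_{loc}(\arr z;f_b)$ and
\[\operatorname{dist}\big(\gamma_a,W^u_{loc}(\arr z;f_a)\big)=o(\|a-b\|^d),\]
the arcs being slightly prolonged if $\gamma_b$ is an endpoint. In other words, a local equation of the arcs, evaluated at $\gamma_a$, has zero $d$-jet at $b$. For a smooth family, this is a closed condition on $(\arr z,b,J^d_b\gamma)$ by Theorem \ref{Wu}.

\begin{defi}[\cite{BCP17,Be17}]
The family $(K_a)_a$ is a \emph{$C^d$-parablender at $b$}, with \emph{covered domain} a nonempty open set $O$ of $d$-jets at $b$, if the following holds for every family $C^{d,d}_A$-close to $(f_a)_a$: each $(\gamma_a)_a$ with $J^d_b\gamma\in O$ is covered at $b$ by some $\arr z\in\arr K$.
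\end{defi}

\subsection{The theorem}

Following \cite{Be17}, let $\mathcal U^{d,d}$ be the open set of $C^{d,d}_A$-families of local diffeomorphisms which have continuations $(K_a)_a$, $(P_a)_a$, $(S_a)_a$ of a blender, of an area contracting saddle and of a projectively hyperbolic source, robustly satisfying the conditions below. They are required at every $b\in\I^k$, for some basin $B$ of $S_b$.
\begin{itemize}
\item[$(H_1)$] $K_b\subset B$, and $E^s$ is transverse to $E^{uu}$ at every point of $K_b$.
\item[$(H_2)$] An arc of $W^s(P_b)$ has a robust tangency with $\mathcal F^{uu}$, and $W^u(P_b)$ meets $W^s(K_b)$ transversally at some point.
\item[$(H_3)$] $(K_a)_a$ is a $C^d$-parablender at $b$, and its covered domain contains $J^d_b(S_a)_a$.
\item[$(H_4)$] If $\arr z$ covers $(S_a)_a$ at $b$, then $W^u_{loc}(\arr z;f_b)$ is not tangent to the weak direction at $S_b$.
\end{itemize}
For $X\in\{A,PS\}$, put $\mathcal U^{d,r}_X=\mathcal U^{d,d}\cap C^{d,r}_X$.

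\begin{theo}[Berger \cite{Be17}]\label{main}
Let $1\le k<\infty$, let $1\le d\le r\le\infty$ with $d<\infty$, and let $X\in\{A,PS\}$. For a Baire generic family $(f_a)_a\in\mathcal U^{d,r}_X$, each of the maps $f_a$, $a\in\I^k$, has infinitely many sinks.
\end{theo}

\begin{rema}
Condition $(H_0)$ of \cite{Be17} is omitted because it follows from $(H_3)$. We have made two conventions of that paper explicit. Blenders are transitive, as its inclination lemma requires and as is stated in \cite{BCP21}. Condition $(H_4)$ concerns every local unstable manifold which covers the source, which is how it is used and verified there.
\end{rema}

\section{Outline of the proof}

We begin with the usual Baire argument.

\begin{lemm}\label{baire}
Suppose that for every $N_0$, every smooth family in $\mathcal U^{d,d}$ is a $C^{d,\infty}$-limit of families having a sink of period at least $N_0$ at every $a\in\I^k$. Then Theorem \ref{main} holds.
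\end{lemm}

\begin{proof}
The families with this property form an open subset of $\mathcal U^{d,r}_X$, since sinks persist and $\I^k$ is compact. This subset is dense, since smooth families are. Now intersect over $N_0$.
\end{proof}

From now on, $(f_a)_a\in\mathcal U^{d,d}$ is smooth. A \emph{box} is a product of nontrivial compact intervals in $\I^k$; interiors and neighborhoods are relative to $\I^k$. Families of points or arcs over a box $U$ are always smooth, and we also view them as subsets of $U\times M$. Unless otherwise stated, \emph{convergence of functions and families is in the $C^\infty$-topology}.

A \emph{family of arcs of $W^s(P)$} is one which some iterate $f_a^\ell$ sends into $W^s_{loc}(P_a)$. A \emph{family of arcs of $W^u(P)$} is the image by some $f^\ell_a$ of a family of arcs of $W^u_{loc}(P_a)$. Its points thus come with preorbits converging to $P_a$, and ``preimage'' refers to these. A \emph{contact element} $\hat p$ is a point $p$ together with a line in $T_pM$. In a chart we write $\hat p=(x,y,s)$, where $s$ is the slope of the line.

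\paragraph{Near the source.} We work in the following charts.

\begin{prop}\label{chart}
There are a smooth family of charts sending $S_a$ to $0\in\R^2$, and a closed disc $V$ centered at $0$, such that:
\begin{enumerate}[$(i)$]
\item The weak direction is vertical, and $E^{uu}$ is horizontal on $V$.
\item The inverse branch $\phi_a$ of $f_a$ which fixes $0$ is a contraction of $V$, and $\phi_a^n(z)\to0$ on $\I^k\times V$.
\item Let $e_n(a,z,s)$ be the slope of the image by $Df_a^n$ of the line of slope $s$ at $\phi^n_a(z)$. For every $R>0$, we have $e_n\to0$ on $\I^k\times V\times[-R,R]$.
\end{enumerate}
\end{prop}

A \emph{parabola} over a box is a family of arcs $\Gamma_a\subset V$ of $W^s(P)$ which are graphs of functions $h(a,\cdot)$, with $\partial_x^2h\neq0$ and with an interior critical point. Its backward iterates approach $S$ with any prescribed non-vertical tangent.

\begin{prop}\label{tangent}
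Let $\Gamma$ be a parabola over $U$ and let $s\colon U\to\R$ be smooth. Then $(0,0,s(a))_{a\in U}$ is the limit, as $n\to\infty$, of families of contact elements tangent to $\phi^n_a(\Gamma_a)$.
\end{prop}

We call $(f_a)_a$ \emph{quadratic} if for every $b$, the manifold $W^s(P_b)$ has quadratic tangencies with $\mathcal F^{uu}$ arbitrarily near $S_b$. Then there is a parabola over a neighborhood of every parameter.

\begin{prop}\label{quadratic}
Every smooth family in $\mathcal U^{d,d}$ is a limit of smooth quadratic families.
\end{prop}

\paragraph{Near the saddle.} The next statement provides the orbits which will be closed up into sinks.

\begin{prop}\label{closing}
Let $\hat p$ and $\hat q$ be families of contact elements over $U$, tangent to families of arcs of $W^s(P)$ and $W^u(P)$ respectively. Then there are families $\hat p^N\to\hat p$ and $\hat q^N\to\hat q$ such that $f_a^N(p^N_a)=q^N_a$ and, uniformly in $a\in U$ as $N\to\infty$:
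\begin{enumerate}[$(i)$]
\item The points $f_a^j(p^N_a)$, $0<j<N$, are within $o(1)$ of the set formed by $P_a$, the strict iterates of $p_a$ and the strict preimages of $q_a$.
\item If $T\colon T_{q^N_a}M\to T_{p_a^N}M$ is a linear map of bounded norm which sends the line of $\hat q^N_a$ to the line of $\hat p^N_a$, then the eigenvalues of $T\circ D_{p_a^N}f_a^N$ are $o(1)$.
\end{enumerate}
\end{prop}

\paragraph{Through the blender.} The blender is used twice. First, it brings $W^u(P)$ close to every small jet.

\begin{prop}\label{cover}
There exist $\delta,R>0$ with the following property. Let $b\in\I^k$, let $\gamma_a=(x(a),y(a))$ be a smooth germ at $b$ with $|J^d_b\gamma|<\delta$, and let $\varepsilon>0$. Then there is a smooth function $w(a,x)$, defined for $\|a-b\|_\infty\le\delta$ and $|x|\le\delta$, such that:
\begin{enumerate}[$(i)$]
\item $\|w\|_{C^{d+1}}\le R$ and $\big|J^d_b\big(y(a)-w(a,x(a))\big)\big|<\varepsilon$.
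\item The graphs of $w(a,\cdot)$ form a family of arcs of $W^u(P)$, whose preimages of order at least $R$ avoid the disc $\{|z|\le\delta\}\subset V$.
\end{enumerate}
\end{prop}

Secondly, it produces homoclinic points of the source.

\begin{prop}\label{homoclinic}
Let $\delta,R>0$ with $\{|z|\le\delta\}\subset V$. There are a finite set $\mathcal C$ of arbitrarily small boxes whose interiors cover $\I^k$, an integer $L\ge1$, and a smooth map $Q_i\colon U\to V$ for each $i=(U,c)\in\mathcal C\times\{0,1\}^k$, such that:
\begin{enumerate}[$(i)$]
\item $\|Q_i\|_{C^d}<\delta$, and the graphs of the maps $Q_i$ are pairwise disjoint.
\item The orbit of $Q_i(a)$ first reaches $S_a$ at time $L$.
\item $Df_a^L$ sends every line at $Q_i(a)$ with slope in $[-R,R]$ to a non-vertical line.
\end{enumerate}
\end{prop}

Let $\psi_{i,a}$ be the inverse branch of $f_a^L$, defined near $0$, which sends $0$ to $Q_i(a)$. We denote by $F$ and $\Phi$ the maps $(a,z)\mapsto(a,f_a(z))$ and $(a,z)\mapsto(a,\phi_a(z))$. The fact that $L$ does not depend on $i$ gives all the independence we need.

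\begin{lemm}\label{rooms}
For each $U\in\mathcal C$, let $\Gamma^U$ be a family over $U$ of arcs of $W^s(P)$ contained in $V$. The graphs of the $Q_i$ have disjoint compact neighborhoods $Z_i\subset\I^k\times\{|z|<\delta\}$ whose union $Z$ avoids the graphs of $P$ and $S$ and satisfies:
\begin{enumerate}[$(i)$]
\item $Z$ is disjoint from $F^j(Z)$ for $1\le j\le\max(L,R)$, and from $\Phi^j(Z)$ for all $j\ge1$.
\item For $i=(U,c)$ and $n$ large, all the strict iterates of the arcs $\Gamma^n_{i,a}:=\psi_{i,a}\circ\phi_a^n(\Gamma^U_a)$ avoid $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Sigma$ be the union of the graphs. All its points first reach $S$ at time $L$, so $\Sigma$ is disjoint from $F^j(\Sigma)$ and $\Phi^j(\Sigma)$ for $j\ge1$. Since $\phi_a^j\to0$ uniformly and $Q_i(a)\ne0$, property $(i)$ holds for every small neighborhood $Z$ of $\Sigma$.

Let $\mathcal O$ be the union of the graphs of $P$ and $S$ and of all the sets $F^j(\Gamma^U)$ and $\Phi^j(\Gamma^U)$, $j\ge0$. It is compact. It is disjoint from $\Sigma$, because a point of $W^s(P_a)$ never reaches $S_a$. We take $Z$ disjoint from $\mathcal O$. For $n$ large, $\Gamma^n_i\subset Z_i$. Its first $L$ iterates avoid $Z$ by $(i)$, and the following ones lie in $\mathcal O$.
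\end{proof}

We denote by $\chi_i(a,z)$ a smooth function supported in $Z_i$ and equal to $1$ on an open neighborhood $Z_i'$ of the graph of $Q_i$. Both of our perturbations are supported in $Z$.

The local Propositions \ref{chart}, \ref{tangent} and \ref{closing} are proved in Sections \ref{s:source} and \ref{s:saddle}. Theorem \ref{main} is deduced in Section \ref{s:main}. The last three sections prove Propositions \ref{cover}, \ref{homoclinic} and \ref{quadratic}.

\section{Passage near the source (proof of Props.\ \ref{chart} and \ref{tangent})}\label{s:source}

The higher derivatives, here and near the saddle, are controlled by one remark.

\begin{lemm}\label{bounds}
Let $u^n(t)\in\R^{m_n}$ be smooth solutions of equations $u=\Psi_n(t,u)$, where $t$ ranges over a fixed compact convex domain and $\R^{m_n}$ has the maximum norm. Assume that along these solutions $\|\partial_u\Psi_n\|\le\kappa<1$, and that the derivatives of $\Psi_n$ of each positive order are bounded independently of $n$. Then every uniformly convergent sequence of coordinates of the $u^n$ converges in the $C^\infty$-topology.
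\end{lemm}

\begin{proof}
Differentiation expresses $(\mathrm{Id}-\partial_u\Psi_n)\,\partial^\alpha u^n$ in terms of derivatives of $\Psi_n$ and of derivatives of $u^n$ of lower order. The inverse of $\mathrm{Id}-\partial_u\Psi_n$ has norm at most $1/(1-\kappa)$. By induction, each $\partial^\alpha u^n$ with $|\alpha|\ge1$ is bounded independently of $n$. The Arzel\`a--Ascoli theorem concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chart}]
As $\I^k$ is contractible, there is a smooth family of charts in which $S_a=0$ and $D_0f_a=\operatorname{diag}(\sigma_{uu},\sigma_u)$. Let $\mu(a,z,\cdot)$ be the action of $D_zf_a$ on slopes. At $z=0$ it is the multiplication by $\sigma_u/\sigma_{uu}$. So, given $R$, there are $\kappa<1$ and a disc $V_R$ such that $\phi_a$ is a $\kappa$-contraction of $V_R$, and $\mu(a,z,\cdot)$ is a $\kappa$-contraction of $[-R,R]$ for all $z\in V_R$. For $z\in V_R$ and $|s|\le R$, consider the two systems
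\[z_0=z,\quad z_{j+1}=\phi_a(z_j)\qquad\text{and}\qquad s_n=s,\quad s_j=\mu(a,z_{j+1},s_{j+1})\qquad(0\le j<n).\]
Then $z_n\to0$ uniformly. Also $e_n=s_0$ converges uniformly to a function $e(a,z)$ independent of $s$. This function is the slope of a continuous invariant line field, horizontal at $0$, hence of $E^{uu}$. By Lemma \ref{bounds}, applied to the first system and then to the second, both convergences hold in the $C^\infty$-topology.

In particular $e$ is smooth. We replace the coordinate $y$ by the height at which the leaf through $(x,y)$ meets $\{x=0\}$. This change is smooth, tangent to the identity at $0$, and makes $e$ vanish. We repeat the argument in the new charts and put $V=V_1$. For any $R$, some fixed iterate of $\phi_a$ sends $V$ into $V_R$. It preserves the horizontal direction, so $(iii)$ extends from $V_R$ to $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
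Let $z=(x,h(a,x))\in\Gamma_a$. The tangent to $\phi_a^n(\Gamma_a)$ at $\phi^n_a(z)$ has slope $s(a)$ if and only if
\[\partial_xh(a,x)=e_n\big(a,(x,h(a,x)),s(a)\big).\]
The right side tends to $0$, and $\partial_x^2h\ne0$. By the implicit function theorem, for $n$ large there is a solution $x_n(a)$, which converges to the critical point of $h(a,\cdot)$. By Proposition \ref{chart}$(ii)$, the family $\phi_a^n(x_n(a),h(a,x_n(a)))$ converges to $0$.
\end{proof}

\section{Passage near the saddle (proof of Prop.\ \ref{closing})}\label{s:saddle}

Take a smooth family of charts at $P_a$ in which the local stable and unstable manifolds are $\{v=0\}$ and $\{u=0\}$. Then
\[f_a(u,v)=\big(\lambda_au+\alpha_a(u,v),\ \sigma_av+\beta_a(u,v)\big),\qquad\alpha_a(0,v)=\beta_a(u,0)=0,\]
with $|\lambda_a|<1<|\sigma_a|$ and $|\lambda_a\sigma_a|<1$. After rescaling, $D\alpha_a$ and $D\beta_a$ are as small as we wish on $[-1,1]^2$. Hence we can find $\kappa<1$ such that $|\det Df_a|\le\kappa$ on this square and such that, for $u,v\in[-1,1]$, the right sides of
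\[u_0=u,\quad v_n=v,\quad u_{j+1}=\lambda_au_j+\alpha_a(u_j,v_j),\quad v_j=\sigma_a^{-1}\big(v_{j+1}-\beta_a(u_j,v_j)\big)\quad(0\le j<n)\]
define a $\kappa$-contraction of $[-1,1]^{2n+2}$. Its fixed point is a piece of orbit depending smoothly on $(a,u,v)$. Since $\alpha_a(0,\cdot)$ and $\beta_a(\cdot,0)$ vanish, we may also assume
\begin{equation}\label{decay}
|u_j|\le\kappa^j,\qquad|v_j|\le\kappa^{n-j}.
\end{equation}
By Lemma \ref{bounds}, the functions $\bar u:=u_n$ and $\bar v:=v_0$ of $(a,u,v)$ converge to $0$ as $n\to\infty$. They satisfy $f_a^n(u,\bar v)=(\bar u,v)$. Put $\xi=(1,\partial_u\bar v)$ and $\zeta=(0,1)$. Differentiating this identity in $u$ and in $v$ gives
\begin{equation}\label{cross}
Df_a^n(\xi)=(\partial_u\bar u,0),\qquad\partial_v\bar v\cdot Df_a^n(\zeta)=(\partial_v\bar u,1).
\end{equation}

Suppose first that $p_a=(u(a),0)$ and $q_a=(0,v(a))$ lie in the square, and that the preorbit of $q_a$ stays in it. We evaluate the above functions at $(a,u(a),v(a))$. Let $\hat p^n_a$ be the point $(u,\bar v)$ with the line $\R\xi$, and let $\hat q^n_a$ be the point $(\bar u,v)$ with the line $\R(\partial_v\bar u,1)$. These families converge to $\hat p$ and $\hat q$.

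By \eqref{decay}, the orbit stays in any given neighborhood of $P_a$, except for a bounded number of points at each end. These converge to iterates of $p_a$ and to preimages of $q_a$, which gives $(i)$. By \eqref{cross}, the matrix of $T\circ Df_a^n$ in the basis $(\xi,\zeta)$ has the form
\[\begin{pmatrix}o(1)&*\\o(1)&0\end{pmatrix}.\]
Its trace is $o(1)$ and its determinant is $O(\kappa^n)$, which gives $(ii)$.

In general, we apply this case to the $\ell$-th iterate of $\hat p$ and the $\ell$-th preimage of $\hat q$, for a fixed large $\ell$. We transport the result by the local diffeomorphisms $f_a^\ell$, and put $N=n+2\ell$. Then $T\circ Df_a^N$ is conjugate to $(Df^\ell_a\circ T\circ Df_a^\ell)\circ Df_a^n$, and both conclusions follow. \qed

\section{Proof that the propositions imply Theorem \ref{main}}\label{s:main}

We verify the hypothesis of Lemma \ref{baire}. Fix $N_0$. By Proposition \ref{quadratic}, we may assume that $(f_a)_a$ is quadratic. Take $\delta$ and $R$ from Proposition \ref{cover}. Apply Proposition \ref{homoclinic} with boxes so small that there is a parabola $\Gamma^U$ over each $U\in\mathcal C$, and then apply Lemma \ref{rooms}. The constants $C$ and $C_\beta$ below depend only on these data.

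Let $\eta<\delta$ be the inverse of a large integer. For each $b\in\I^k\cap\eta\Z^k$, the box
\[\Omega_b=\I^k\cap(b+[-\eta,\eta]^k)\]
is contained in some $U\in\mathcal C$. We choose one, and give $b$ the label $i(b)=(U,\ b/\eta\bmod2)$.

\paragraph{An almost closed orbit over $\Omega_b$.}
Write $i=i(b)$ and $Q_i(a)=(x(a),y(a))$. Let $w$ be given by Proposition \ref{cover} for $\gamma=Q_i$ and $\varepsilon=\eta^{d+1}$. Put
\[\Delta(a)=y(a)-w(a,x(a)),\qquad s(a)=\partial_xw(a,x(a))\in[-R,R].\]
The $C^{d+1}$-norm of $\Delta$ is bounded independently of $b$ and $\eta$, and $|J^d_b\Delta|<\eta^{d+1}$. So Taylor's formula gives
\begin{equation}\label{flat}
|\partial^\alpha_a\Delta|\le C\eta^{d+1-|\alpha|}\quad\text{on }\Omega_b,\quad\text{for }|\alpha|\le d.
\end{equation}

The family $\hat q=(x,y-\Delta,s)$ is tangent to $W^u(P)$. For $\eta$ small, its base points lie in $Z_i'$. Their strict preimages avoid $Z$: by Lemma \ref{rooms}$(i)$ up to order $R$, and by Proposition \ref{cover}$(ii)$ afterwards.

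By Proposition \ref{homoclinic}$(iii)$, the map $f_a^L$ sends $(x,y,s)$ to a family of non-vertical contact elements at $0$. We approximate the latter by Proposition \ref{tangent} and pull back by $\psi_{i,a}$. For $n$ large, this gives a family $\hat p$ tangent to $\Gamma^n_{i,a}\subset W^s(P_a)$ and as close as we wish to $(x,y,s)$. Its base points lie in $Z'_i$, and their strict iterates avoid $Z$ by Lemma \ref{rooms}$(ii)$.

We now apply Proposition \ref{closing} to $\hat p$ and $\hat q$, with $N=N(b)\ge N_0$ large. The sets which appear in its item $(i)$ form a compact subset of $\Omega_b\times M$ disjoint from $Z$. Hence for all $a\in\Omega_b$,
\begin{equation}\label{orbit}
(a,p^N_a),\ (a,q^N_a)\in Z_i',\qquad f_a^N(p^N_a)=q_a^N,\qquad(a,f_a^j(p_a^N))\notin Z\quad\text{for }0<j<N.
\end{equation}
Write $\hat p^N=(x_1,y_1,s_1)$ and $\hat q^N=(x_2,y_2,s_2)$. For $z=(z',z'')\in\R^2$, put
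\[\Xi_b(a,z)=\big(x_1-x_2,\ \ y_1-y_2+(s_1-s_2)(z'-x_2)\big).\]
The affine map $z\mapsto z+\Xi_b(a,z)$ sends $\hat q^N_a$ to $\hat p^N_a$. Let $T_a$ be its linear part. By taking $n$ and then $N$ large, we make $\Xi_b$ as close as we wish to $(0,\Delta)$. So we may assume that the coefficients of $\Xi_b$ satisfy \eqref{flat}, with $C+1$ in place of $C$. By Proposition \ref{closing}$(ii)$, we may also assume that the eigenvalues of $T_a\circ D_{p_a^N}f_a^N$ have modulus less than $1$ for every $a\in\Omega_b$.

\paragraph{Closing all the orbits at once.}
Fix a smooth function $\rho$ supported in $(-1,1)^k$ and equal to $1$ on $[-1/2,1/2]^k$. Define $f'_a=G_a\circ f_a$, where $G_a$ is the identity outside $V$ and, on $V$,
\[G_a(z)=z+\sum_b\rho\Big(\frac{a-b}\eta\Big)\,\chi_{i(b)}(a,z)\,\Xi_b(a,z).\]
The terms of this sum have disjoint supports. Indeed, different labels give disjoint sets $Z_i$, and lattice points with the same label differ by an element of $2\eta\Z^k$. By \eqref{flat} and the Leibniz rule,
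\[|\partial_a^\alpha\partial_z^\beta(G_a(z)-z)|\le C_\beta\,\eta\qquad\text{for all }|\alpha|\le d\text{ and all }\beta.\]
Thus $(f'_a)_a$ tends to $(f_a)_a$ in $C^{d,\infty}$ as $\eta\to0$.

Let $a\in\I^k$, and choose $b$ with $\|a-b\|_\infty\le\eta/2$. By \eqref{orbit}, the map $G_a$ is the identity near $f_a^j(p^N_a)$ for $0<j<N$, and it equals $z\mapsto z+\Xi_b(a,z)$ near $q^N_a$. So $p_a^N$ is periodic for $f'_a$. Its period is exactly $N$, since it does not return to $Z$ earlier. The derivative of the return map is $T_a\circ D_{p_a^N}f_a^N$. Hence $p^N_a$ is a sink of period at least $N_0$. \qed

\section{Covering by the unstable manifold of $P$ (proof of Prop.\ \ref{cover})}

The conclusion persists when $\delta$ decreases and $R$ increases. By compactness, it suffices to find $\delta$ and $R$ for all $b$ near a given $b_0\in\I^k$.

\paragraph{An unstable manifold of the blender.}
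If $b-b_0$ and $\delta$ are small, the translated family $(f_{a+b-b_0})_a$ is close to $(f_a)_a$, and the jet of $(\gamma_{a+b-b_0})_a$ at $b_0$ is close to that of $(S_a)_a$. We apply $(H_3)$ at $b_0$ to them and translate back. This shows that some $\arr z\in\arr K$ covers $\gamma$ at $b$.

Covering is a closed condition. So the preorbits which cover $(S_a)_a$ at $b_0$ form a compact set $\mathcal K$, and $\arr z$ is as close as we wish to $\mathcal K$ if $b-b_0$ and $\delta$ are small enough. By $(H_4)$, the local unstable manifolds of the elements of $\mathcal K$ are not vertical at $S_{b_0}$. By Theorem \ref{Wu} and compactness, the arcs $W^u_{loc}(\arr z;f_a)$, prolonged if necessary, are therefore graphs near $0$ of functions $w_0(a,\cdot)$. These are defined for $\|a-b\|_\infty\le\delta$ and $|x|\le\delta$, and $\|w_0\|_{C^{d+1}}\le R-1$, with $\delta$ and $R$ independent of $b$ and $\gamma$. The covering property reads $J^d_b\big(y(a)-w_0(a,x(a))\big)=0$.

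\paragraph{Approximation by $W^u(P)$.}
By $(H_2)$, $W^u(P_{b_0})$ crosses a local stable manifold of $K_{b_0}$ transversally, and so it crosses the nearby ones too. By transitivity, there is therefore a transverse heteroclinic orbit $(o_j)_{j\in\Z}$ from $P_{b_0}$ to $K_{b_0}$ whose $\omega$-limit set is all of $K_{b_0}$. By transversality, the compact set
\[\Lambda=K_{b_0}\cup\{P_{b_0}\}\cup\{o_j:j\in\Z\}\]
is hyperbolic. It does not contain the source $S_{b_0}$.

We apply Theorem \ref{Wu} to $\Lambda$, with unstable arcs long enough to contain those used above in their interiors. After decreasing $\delta$ and increasing $R$, independently of $b$, $\gamma$ and $\varepsilon$, the preimages of order at least $R$ of all these arcs avoid $\{|z|\le\delta\}$. The preorbits $(o_{m+j})_{j\le0}$, $m\ge0$, accumulate on every element of $\arr K$, and in particular on $\arr z$. Their unstable arcs are families of arcs of $W^u(P)$. By continuity, they contain graphs of functions $w$ arbitrarily $C^{d+1}$-close to $w_0$. Any $w$ close enough satisfies $(i)$ and $(ii)$. \qed

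\section{Homoclinic points of the source (proof of Prop.\ \ref{homoclinic})}

\paragraph{One homoclinic point.}
Fix $b\in\I^k$. By $(H_3)$ and $(H_4)$, some $W^u_{loc}(\arr z;f_b)$ passes through $S_b$ with a non-vertical tangent. The preimages $S^{-m}$ of $S_b$ along $\arr z$ approach $K_b$. By $(H_1)$, for $m$ large they lie in $B\setminus\{S_b\}$, and the lines $E^{uu}(S^{-m})$ stay away from the stable direction. The unstable cones are contracted near $K_b$. Hence $Df_b^m(E^{uu}(S^{-m}))$ converges to the tangent of $W^u_{loc}(\arr z;f_b)$ at $S_b$, and it is not vertical for $m$ large.

Fix such a point $S^{-m}$ and push it close to $S_b$ by iterating the inverse branch $g$ of the basin, which preserves $E^{uu}$. We obtain a point $Q\ne0$ in the interior of $V$ which falls on $S_b$. Now let $m\ge1$ denote the first time at which it does. Then $Df_b^m$ sends the horizontal line at $Q$ to a non-vertical line.

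Let $\psi_a$ be the local inverse of $f_a^m$ such that $\psi_b(0)=Q$. On any small enough box $U$ around $b$, the points $Q(a)=\psi_a(0)$ have the same properties. We extract a finite cover $\mathcal C$; the objects $m$, $\psi_a$ and $Q(a)$ depend on $U\in\mathcal C$. By compactness, there are $\varepsilon,R'>0$ such that $Df_a^m$ sends the lines with slope in $[-\varepsilon,\varepsilon]$, based within $\varepsilon$ of $Q(a)$, to lines with slope in $[-R',R']$.

\paragraph{Many points with the same landing time.}
For $i=(U,c)$ we put
\[Q_i(a)=\phi_a^{j_i}\circ\psi_a\circ\phi_a^{n_i}(Q(a)),\qquad n_i=L-2m-j_i,\]
where the integers $j_i$ and then $L$ are chosen as follows. We take the $j_i$ one after the other, so large that:
\begin{itemize}
\item the map $a\mapsto\phi_a^{j_i}(Q(a))$ has $C^d$-norm less than $\delta$;
\item its values, which are nonzero, are all closer to $0$ than those of the maps already chosen;
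\item $|e_{j_i}|\le\varepsilon$ on $\I^k\times V\times[-R,R]$.
\end{itemize}
This is possible by Proposition \ref{chart}. As $L\to\infty$, the map $Q_i$ converges to $a\mapsto\phi_a^{j_i}(Q(a))$, so $(i)$ holds for $L$ large.

The point $Q_i(a)$ is sent to $Q(a)$ at time $L-m$, which gives $(ii)$. Finally, follow a line at $Q_i(a)$ with slope in $[-R,R]$ during $j_i$, then $m$, then $n_i$, then $m$ iterations. For $L$ large, its slope is successively bounded by $\varepsilon$, $R'$, $\varepsilon$ and $R'$. This gives $(iii)$. \qed

\section{Making the tangency quadratic (proof of Prop.\ \ref{quadratic})}

Call an arc $t\in[0,1]\mapsto(x(t),y(t))$ in the interior of $V$ a \emph{fold} if $y'(0)\,y'(1)<0$.

\paragraph{Folds near the homoclinic points.}
Let $b\in\I^k$. A high iterate of $g$ sends the arc given by $(H_2)$ to an arc of $W^s(P_b)$ near $0$ which has a robust tangency with the horizontal foliation. Along it $y'$ takes both signs, for otherwise adding $\pm\varepsilon t$ to $y(t)$ would remove every tangency. So it contains a fold, and this fold continues to nearby parameters.

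Apply Proposition \ref{homoclinic}, with $R=1$ and $\delta$ the radius of $V$, and with boxes so small that there is a family $\Gamma^U$ of folds of $W^s(P)$ over each $U\in\mathcal C$. Then apply Lemma \ref{rooms}.

For $n$ large, the arcs $\Gamma^n_{i,a}=\psi_{i,a}\circ\phi_a^n(\Gamma_a^U)$ are folds too. Indeed, $Df_a^L$ sends the horizontal field near $Q_i(a)$ to a field of bounded slope near $0$. By Proposition \ref{chart}$(iii)$, $Df_a^n$ sends the latter to a field of slope $o(1)$ along $\Gamma_a^U$. So, if $(x(t),y(t))$ parametrizes $\Gamma^U_a$, the derivative of the height along $\Gamma^n_{i,a}$ is the product of $y'(t)-o(1)\,x'(t)$ and a continuous nowhere vanishing function. It therefore has opposite signs at the two ends. We fix such an $n$, large enough that $\Gamma^n_i\subset Z'_i$ and Lemma \ref{rooms}$(ii)$ holds for all $i$.

\paragraph{Choice of the shears.}
Let $\theta_i(a,t)\in\R\cup\{\infty\}$ be the slope of $\Gamma^n_{i,a}$ at the point of parameter $t$. Since these arcs form a compact family of folds, each function $\theta_i(a,\cdot)$ takes on $(0,1)$ all the values in a fixed neighborhood of $0$. For each $U\in\mathcal C$, Sard's theorem gives an arbitrarily small regular value $(\tau_i)_i$ of the map
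\[\big(a,(t_i)_i\big)\in U\times(0,1)^{2^k}\longmapsto\big(\theta_i(a,t_i)\big)_i,\qquad i\in\{U\}\times\{0,1\}^k.\]
Given $a\in U$, choose the $t_i$ so that $\theta_i(a,t_i)=\tau_i$. If all the derivatives $\partial_t\theta_i(a,t_i)$ vanished, the differential of this map would have rank at most $k<2^k$. Hence for every $a\in U$, some function $\theta_i(a,\cdot)-\tau_i$ has a simple zero.

\paragraph{The perturbation.}
Put $f'_a=f_a\circ G_a$, where $G_a$ is the identity outside $V$ and, for $z=(x,y)\in V$,
\[G_a(z)=z+\sum_i\chi_i(a,z)\,(0,\tau_ix).\]
This family tends to $(f_a)_a$ as the $\tau_i$ tend to $0$. For small $\tau_i$, the arc $\Gamma'=G_a^{-1}(\Gamma^n_{i,a})$ lies in $Z'_i$ and has slope $\theta_i-\tau_i$. So for every $a$, one of these arcs $\Gamma'$ has a quadratic horizontal tangency.

We have $f'_a=f_a$ outside $Z$, and in particular near $P_a$ and $S_a$. By Lemma \ref{rooms}$(ii)$, the arc $f'_a(\Gamma')=f_a(\Gamma^n_{i,a})$ and its iterates avoid $Z$, so $\Gamma'\subset W^s(P_a;f'_a)$. By Lemma \ref{rooms}$(i)$, the arcs $\phi_a^j(\Gamma')$, $j\ge1$, avoid $Z$, so they lie in $W^s(P_a;f'_a)$ as well. They tend to $S_a$, and each has a quadratic tangency with the horizontal foliation, which near $S_a$ is the strong unstable foliation of $f'_a$. Thus $(f'_a)_a$ is quadratic. \qed

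\end{document}
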